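\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dX}{\mathsf{X}}
\newcommand{\dM}{\mathsf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Multiclass many-server queue in the Halfin-Whitt regime.\\
Exact worst-case tails of the stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pool of $r+a\sqrt r$ identical servers is shared by finitely many customer classes with Poisson arrivals, exponential service times and exponential, possibly infinite, patience times. Gamarnik and Stolyar showed that the positive and negative parts of the diffusion scaled stationary state have exponential moments of some small order $\theta$, bounded uniformly in $r$ and in the non-idling policy. We find the exact set of admissible $\theta$ in both bounds, endpoint included, for all values of the parameters. The critical values are obtained in finitely many elementary steps from one piecewise linear differential equation.

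We also determine the worst-case tail probabilities up to constant factors. At level $z$ they have order either $e^{-\theta z}$ or $z^{-1/2}e^{-\theta z}$, and the critical moment is bounded precisely in the second case. For an arbitrary homogeneous Lipschitz function of the state, the critical exponent is given by a deterministic control problem. When every class abandons, the same differential equation gives the optimal constant in the sub-Gaussian bound for the limiting queue length.
\end{abstract}

\section{Introduction}

In the heavy traffic regime of Halfin and Whitt~\cite{HW}, an offered load $r$ is handled by $r+a\sqrt r$ servers, and queues and idleness are both of order $\sqrt r$. With several customer classes, the scaled system is approximated by a controlled diffusion which has one coordinate for each class~\cite{AMR,HZ}. Its stationary distribution depends on the scheduling policy and is rarely available in closed form. This makes bounds that hold for all policies valuable.

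Such bounds were first obtained by Gamarnik and Stolyar~\cite{GS}. Let $X$ be the centered and scaled vector of class populations in steady state. They proved that $\E\exp(\theta\sum_iX_i^+)$ and $\E\exp(\theta\sum_iX_i^-)$ stay bounded for small $\theta>0$, under all non-idling policies. They obtained the second bound for every $\theta$ when no abandonment rate exceeds the corresponding service rate, and conjectured that this restriction is unnecessary. They also showed that weak limits of the queue length are sub-Gaussian when all classes abandon. Arapostathis, Hmedi and Pang~\cite{AHP} established uniform Foster-Lyapunov inequalities and treated renewal arrivals. They showed that every $\theta$ is admissible when all abandonment rates are positive, and left the conjecture open. Neither paper identifies the critical exponents. Exact exponents are known for the FIFO discipline: see \cite{GM,GG} for systems without abandonment, and \cite{GML} for two-phase hyperexponential service with an abandonment rate below both service rates.

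In this paper we determine exactly which $\theta$ are admissible in the two bounds of \cite{GS}. Suppose that some class never abandons. The critical values have the form $\gamma/m_+$ and $\gamma/m_-$. Here $\gamma$ is the classical heavy traffic exponent of the workload. The numbers $m_\pm$ describe how large a surplus, or deficit, of customers a policy can make out of one unit of workload. In general the worst policy changes its priorities several times, and we compute $m_\pm$ explicitly for any number of classes. We then find the order of the worst-case tails, including a polynomial factor, and decide what happens at the critical value. If the largest surplus or deficit can be held only for an instant, the range of $\theta$ turns out to be a \emph{closed} interval. We also characterize the critical exponent of every homogeneous Lipschitz function of $X$. Finally, when all classes abandon, we find the best constant in the sub-Gaussian bound, with no ordering assumed between service and abandonment rates.

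From \cite{GS} we use the main theorem, the monotonicity lemma, and the idea of testing the generator on a truncated exponential of the workload. Our differential equation is the adjoint equation of Pontryagin's maximum principle for the fluid model. The lower bounds use Cram\'er's change of measure, together with a standard occupation measure argument from Markov decision theory; for randomization at jump epochs see \cite{Fei}.

Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:fluid} solves the deterministic control problems, and Section~\ref{sec:key} gives the probabilistic estimates. The exponential upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the Gaussian result in Section~\ref{sec:gauss}.

The following notation is used throughout. For a vector $x$, the parts $x^\pm$ are taken coordinatewise, $|x|=\sum_i|x_i|$ and $S(x)=\sum_ix_i$. The unit vectors are $e_i$, the vector of ones is $\one$, and $\one_J$ is the indicator vector of a set $J$. Homogeneous means positively homogeneous of degree one. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $r$, on the policy or on the level $z$. Probabilistic estimates are asserted for all sufficiently large $r$.

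\section{Model and results}\label{sec:model}

We use the model of \cite{GS}. Fix $a>0$. The $r$-th system has $N=r+a\sqrt r$ servers, where $r\to\infty$ through values for which $N$ is an integer. Class $i\in I=\{1,\dots,d\}$ has arrival rate $\lambda_ir>0$, service rate $\mu_i>0$ and abandonment rate $\nu_i\ge0$. The loads $\rho_i=\lambda_i/\mu_i$ sum to $1$. Let $Z_i$, $\Psi_i$ and $Q_i=Z_i-\Psi_i$ be the numbers of class $i$ customers in the system, in service and in the queue.

A \emph{policy} is an irreducible continuous time Markov chain on a countable set, together with a finite-to-one map from its states to pairs $(Z,\Psi)\in\Z_+^{2d}$ satisfying
\begin{equation}\label{eq:nonidle}
\Psi\le Z,\qquad S(\Psi)=\min\{N,S(Z)\}.
\end{equation}
From each state, $Z$ moves to $Z+e_i$ at total rate $\lambda_ir$ and to $Z-e_i$ at total rate $\mu_i\Psi_i+\nu_iQ_i$, and it makes no other jumps. This is Assumption~1 of \cite{GS}, where it is noted that such a chain is positive recurrent. Unless stated otherwise it is in steady state, and $\sup_\pi$ is the supremum over all policies for the $r$-th system. Put
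\[
X_i=\frac{Z_i-\rho_ir}{\sqrt r},\qquad q_i=\frac{Q_i}{\sqrt r},\qquad \hat Q=|q|=(S(X)-a)^+,\qquad \Phi(x)=\sum_i\frac{x_i}{\mu_i}.
\]
For $\theta\ge0$ and $f:\R^d\to\R$ let
\[
\cE(\theta,f)=\limsup_{r\to\infty}\ \sup_\pi\ \E\exp(\theta f(X)).
\]
The main examples are $f_+(x)=|x^+|$ and $f_-(x)=|x^-|$. We also set
\[
\kappa_i=\mu_i-\nu_i,\qquad I_0=\{i:\nu_i=0\},\qquad J=\{i:\nu_i>\mu_i\},\qquad
\gamma=\frac{a}{\sum_i\rho_i/\mu_i}.
\]
Classes in $I_0$ are called \emph{patient}. We quote three facts from Theorem~2 and Lemma~7 of \cite{GS}.
\begin{itemize}
\item[(F1)] $\cE(\theta,|\cdot|)<\infty$ for some $\theta>0$.
\item[(F2)] If $J=\emptyset$, then $\cE(\theta,f_-)<\infty$ for all $\theta$.
\item[(F3)] For every policy there is a policy for the system with all abandonment rates set to zero, whose stationary population $Z'$ can be coupled with $Z$ so that $Z\le Z'$.
\end{itemize}

Our constants come from the \emph{adjoint equation}
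\begin{equation}\label{eq:adj}
p_i'(\tau)=h(\tau)-\mu_ip_i(\tau),\qquad h(\tau)=\max_{i\in I}\kappa_ip_i(\tau),\qquad \tau\ge0.
\end{equation}
Class $i$ is \emph{active} at $\tau$ if it attains the maximum. Let $\tau_*$ be the first time at which a patient class is active. Lemma~\ref{lem:adj} solves \eqref{eq:adj} when $h(0)>0$: the function $h$ decays exponentially at the abandonment rate of an active class, this class is replaced at most $d-1$ times, and $h$ is constant after $\tau_*$.

Suppose $I_0\ne\emptyset$. Define
\[
(\tau_+,m_+)=(\tau_*,h(\tau_*))\ \text{ for } p(0)=\one,\qquad
(\tau_-,m_-)=(\tau_*,h(\tau_*))\ \text{ for } p(0)=-\one_J,
\]
the second pair only when $J\neq\emptyset$. These numbers are finite, and $m_+,m_-,\tau_->0$. We have $\tau_+=0$ if and only if $\max_i(\mu_i-\nu_i)$ is attained by a patient class.

\begin{thm}\label{thm:main}
Suppose $I_0\ne\emptyset$.\\
(i) If $\tau_+=0$, then $\cE(\theta,f_+)<\infty$ if and only if $\theta<\gamma/m_+$. If $\tau_+>0$, then $\cE(\theta,f_+)<\infty$ if and only if $\theta\le\gamma/m_+$.\\
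(ii) If $J\ne\emptyset$, then $\cE(\theta,f_-)<\infty$ if and only if $\theta\le\gamma/m_-$.\\
(iii) Let $(f,\tau_*,m)$ be $(f_+,\tau_+,m_+)$ or, when $J\neq\emptyset$, $(f_-,\tau_-,m_-)$. Put $\alpha=0$ if $\tau_*=0$, and $\alpha=1/2$ otherwise. For all large $z$,
\[
c\,z^{-\alpha}e^{-\gamma z/m}\le\liminf_{r\to\infty}\sup_\pi\pr(f(X)>z)
\le\limsup_{r\to\infty}\sup_\pi\pr(f(X)>z)\le C\,z^{-\alpha}e^{-\gamma z/m}.
\]
The upper bound also holds for each large $r$, throughout $1\le z\le\sqrt r$.\\
(iv) The statements about $f_+(X)$ remain true for the scaled queue length $\hat Q$.
\end{thm}

In the cases not covered, every $\theta$ is admissible: see (F2) for $J=\emptyset$, and \cite{AHP} or Theorem~\ref{thm:general} for $I_0=\emptyset$. The range of $\theta$ is thus known for all parameters. In particular it is bounded in (ii), contrary to the conjecture in \cite{GS}. The endpoint statements do not follow from (iii), since $z^{-1/2}$ is not integrable. They show that when $\tau_*>0$ no single sequence of policies attains the order in (iii) at all levels.

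As an illustration, take two classes with $\nu_1=0<\nu_2$ and $\nu_2\ne\mu_1$. Then $m_+=\mu_1$ if $\kappa_2\le\mu_1$, while
\[
m_+=\kappa_2\Big(\frac{\mu_1(\mu_2-\mu_1)}{\nu_2\kappa_2}\Big)^{\frac{\nu_2}{\nu_2-\mu_1}}\ \text{ if }\kappa_2>\mu_1,\qquad
m_-=(\nu_2-\mu_2)\Big(\frac{\mu_1}{\nu_2}\Big)^{\frac{\nu_2}{\nu_2-\mu_1}}\ \text{ if }\nu_2>\mu_2 .
\]
For $\mu_1=\mu_2=1$ and $\nu_2=2$, the range in (ii) is exactly $[0,4a]$.

To treat other functions of the state we introduce the fluid model. A \emph{control} is a measurable function $u(t)$ whose values are probability vectors on $I$. A \emph{fluid path} is a solution of
\begin{equation}\label{eq:fluid}
x_i'=-\mu_ix_i+\kappa_iy_i,\qquad y(t)=u(t)\,S(x(t))^+,
\end{equation}
for some control. Positive multiples of fluid paths are fluid paths. Let $\mathcal C$ be the cone of nonnegative vectors supported on $I_0$, and $\Delta=\{x\in\mathcal C:\Phi(x)\le1\}$. Let $K$ be the closure of the set of points visited by fluid paths started in $\Delta$. It is compact by Lemma~\ref{lem:H}, and $K=\{0\}$ if $I_0=\emptyset$.

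\begin{thm}\label{thm:general}
Let $f$ be Lipschitz and homogeneous, and let $m(f)=\max_Kf$.\\
(i) $\cE(\theta,f)$ is finite if $\theta\,m(f)<\gamma$, and infinite if $\theta\,m(f)>\gamma$.\\
(ii) For $f(x)=S(x)^-$, we have $m(f)>0$ if and only if $I_0$ and $J$ are nonempty and the solution of \eqref{eq:adj} with $p(0)=-\one$ has $\tau_*<\infty$.
\end{thm}

The scaled number of idle servers differs from $S(X)^-$ by at most $a$. So (ii) tells exactly when some of its exponential moments are unbounded. In the two-class example the condition reads $\mu_2<\min\{\mu_1,\nu_2\}$. For general $f$ we do not decide the case $\theta\,m(f)=\gamma$.

Our last result concerns systems in which every class abandons.

\begin{thm}\label{thm:gauss}
Suppose $I_0=\emptyset$. Let $p$ solve \eqref{eq:adj} with $p(0)=\one$, and put
\[
\sigma^2=2\sum_i\lambda_i\int_0^\infty p_i(\tau)^2\,d\tau<\infty .
\]
(i) Under any sequence of policies, every subsequential weak limit $\hat Q_\infty$ of $\hat Q$ satisfies
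\[
\pr(\hat Q_\infty>C+z)\le e^{-z^2/(2\sigma^2)},\qquad z\ge0.
\]
(ii) There is a sequence of policies for which every such limit satisfies
\[
\lim_{z\to\infty}z^{-2}\log\pr(\hat Q_\infty>z)=-\frac1{2\sigma^2}.
\]
\end{thm}

Thus $1/(2\sigma^2)$ is the critical value in Theorem~4(ii) of \cite{GS}. If all $\nu_i$ equal $\nu$, the fastest class is always active, and
\[
\sigma^2=\sum_i\rho_i\,\frac{\mu_{\max}^2+\nu\mu_i}{\nu(\nu+\mu_i)} .
\]

\section{The fluid model and the adjoint equation}\label{sec:fluid}

\subsection{Auxiliary results}

The right side of \eqref{eq:adj} is Lipschitz, so the solution is unique. It satisfies
\begin{equation}\label{eq:pint}
p_i(\tau)=p_i(0)e^{-\mu_i\tau}+\int_0^\tau e^{-\mu_i(\tau-s)}h(s)\,ds .
\end{equation}
Let $g_i=h-\kappa_ip_i\ge0$. Then
\begin{equation}\label{eq:v}
(\kappa_ip_i)'=\mu_ig_i-\nu_ih .
\end{equation}
The right derivative of $h$ therefore equals $-\nu_ih$ for some active $i$. Hence $h$ keeps its initial sign, and $|h(\tau)|\le|h(0)|e^{-\nu_{\min}\tau}$.

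\begin{lem}\label{lem:adj}
Suppose $h(0)>0$ and $I_0\ne\emptyset$. The half-line splits into at most $d$ intervals, on each of which one class $i$ stays active and $h'=-\nu_ih$. Let $m=\lim_{\tau\to\infty}h(\tau)$. For $k\in I_0$, the function $\mu_kp_k$ is nondecreasing, strictly increasing before $\tau_*$, and at most $m$. We have $m>0$ if and only if $\tau_*<\infty$. In that case $h=m$ on $[\tau_*,\infty)$, $p_i(\tau)\to m/\mu_i$ for all $i$, and
\begin{equation}\label{eq:gap}
g_k(\tau)\ge c(\tau_*-\tau)\quad(k\in I_0,\ \tau\le\tau_*),\qquad
g_j(\tau)\ge c\min\{\tau-\tau_*,1\}\quad(j\notin I_0,\ \tau\ge\tau_*).
\end{equation}
\end{lem}

\begin{proof}
At a given time, let $i$ be an active class with the least abandonment rate. Continue $p$ by the linear equation in which $h=\kappa_ip_i$. By \eqref{eq:v},
\begin{equation}\label{eq:g}
h'=-\nu_ih,\qquad g_l'=-\mu_lg_l+(\nu_l-\nu_i)h .
\end{equation}
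The $g_l$ with $\nu_l\ge\nu_i$ stay nonnegative, and the others start positive. So this is the true solution until one of the latter vanishes. We then restart with a strictly smaller abandonment rate. This proves the first claim and gives $h$ and the switching times in elementary terms.

If $\tau_*=\infty$, then $h$ decays exponentially. Otherwise it is a positive constant after $\tau_*$, and \eqref{eq:pint} gives the limit of $p_i$. For $k\in I_0$ we have $(\mu_kp_k)'=\mu_kg_k$ and $\mu_kp_k\le h$, which gives the claims about $p_k$. Finally, if $\tau_*<\infty$, then \eqref{eq:g} yields $g_k'\le-c$ before $\tau_*$ and $g_j'=-\mu_jg_j+\nu_jm$ after $\tau_*$. These imply \eqref{eq:gap}.
\end{proof}

For the two initial conditions of Theorem~\ref{thm:main}, we have $h(0)>0$, and $p_k(\tau)>0$ for $k\in I_0$ and $\tau>0$ by \eqref{eq:pint}. So $\tau_\pm<\infty$ and $m_\pm>0$, as stated earlier.

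Differentiation along a fluid path gives, for almost every $s<t$,
\begin{equation}\label{eq:A}
\frac d{ds}\ip{p(t-s)}{x(s)}=h\,S(x)^--\sum_ig_iy_i ,
\end{equation}
where $h,g,p$ are evaluated at $t-s$, and $x,y$ at $s$. If $h\ge0$, then, since $|y|\le|x^+|$,
\begin{equation}\label{eq:B}
\frac d{ds}\ip{p(t-s)}{x(s)^+}=-h|x^+|+\sum_{i:\,x_i>0}\kappa_ip_iy_i\le-\sum_i\min\{g_i,h\}\,y_i .
\end{equation}

Let $D(x)=\sum_{k\in I_0}x_k^-+\sum_{j\notin I_0}|x_j|$ be the distance from $x$ to $\mathcal C$, and write $\bar y=\sum_{j\notin I_0}y_j$. For Lipschitz homogeneous $f$ put $m_0(f)=\max_\Delta f$. Projecting on $\mathcal C$ gives
\begin{equation}\label{eq:m0}
f(x)\le m_0(f)\Phi(x)+CD(x).
\end{equation}

\begin{lem}\label{lem:H}
For a small fixed $\delta>0$, the function $H(x)=\Phi(x^+)+\delta D(x)$ satisfies $c|x|\le H(x)\le\Phi(x)+CD(x)$, and along every fluid path
\begin{align}
D(x(t))&\le e^{-\mu_{\min}t}D(x(0))+C\int_0^t\bar y\,ds,\label{eq:D}\\
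H(x(t))&\le H(x(0))-\delta(1-e^{-\mu_{\min}t})D(x(0)).\label{eq:H}
\end{align}
\end{lem}

\begin{proof}
The bounds on $H$ are immediate. By \eqref{eq:fluid}, almost everywhere $D(x)'\le-\mu_{\min}D(x)+C\bar y$, which gives \eqref{eq:D}. Also
\[
\Phi(x^+)'\le-|x^+|+\sum_i(1-\nu_i/\mu_i)^+y_i\le-c\,\bar y .
\]
Integrate this and add $\delta$ times \eqref{eq:D}, with $\delta\le c/C$.
\end{proof}

Call a fluid path \emph{normalized} if $H(x(0))=1$. By Lemma~\ref{lem:H}, normalized paths are uniformly bounded and uniformly Lipschitz on $[0,\infty)$.

\begin{lem}\label{lem:reach}
Let $f$ be Lipschitz and homogeneous.\\
(a) For every integer $T\ge1$ and every normalized path, $f(x(T))\le m(f)+C/T$.\\
(b) If $m(f)>0$ and $k\in I_0$, then $m(f)$ is the supremum of $f$ over the paths started at $\mu_ke_k$.
\end{lem}

\begin{proof}
Let $k\in I_0$. We first show that, given a path $x$ and any initial point $\tilde x(0)$, there is a path $\tilde x$ with
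\begin{equation}\label{eq:shadow}
\sup_{t\ge0}|x(t)-\tilde x(t)|\le C|x(0)-\tilde x(0)| .
\end{equation}
Define it by the Lipschitz feedback
\[
\tilde y=u\min\{S(x)^+,S(\tilde x)^+\}+e_k\big(S(\tilde x)^+-S(x)^+\big)^+ .
\]
Put $w=x-\tilde x$ and $v=y-\tilde y$, so that $w_i'=-\mu_iw_i+\kappa_iv_i$. If $S(w)\ge0$, then $v\ge0$ and $|v|\le|w^+|$. If $S(w)<0$, then $v=-|v|e_k$ and $|v|\le|w^-|$. In both cases $\Phi(w^+)'\le0$. In the second case also $\Phi(w^-)'\le0$, while in the first $|w^-|\le|w^+|$. This proves \eqref{eq:shadow}.

By \eqref{eq:H}, a normalized path has $D(x(n))\le C/T$ at some integer $0\le n<T$. The projection of $x(n)$ on $\mathcal C$ lies in $\Delta$. By \eqref{eq:shadow}, $x(T)$ is within $C/T$ of $K$. If $I_0=\emptyset$, the same follows from $H(x(T))\le H(x(n))\le C/T$. This proves (a).

For (b), let $x^0\in\mathcal C$ with $\Phi(x^0)=1$. Start at $\mu_ke_k$ and use the constant control $u=x^0/|x^0|$. Then $(x_i(t)/\mu_i)_{i\in I_0}$ is the law of a Markov chain which, at rate $\mu_i$ in state $i$, draws a new state from $u$. This law converges to the unique invariant law, so $x(t)\to x^0$. Now apply \eqref{eq:shadow} and homogeneity.
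\end{proof}

\subsection{Height and duration of the peak}

\begin{prop}\label{prop:peak}
Let $(f,\tau_*,m)$ be as in Theorem~\ref{thm:main}(iii), and let $p$ be the corresponding solution of \eqref{eq:adj}. There are an integer $T\ge 1$ and $\varepsilon_0\in(0,m/2)$ with the following properties.\\
(a) Every normalized path has $f(x(t))\le m$ for all $t\ge T$.\\
(b) Suppose $\tau_*>0$. For every normalized path and every $\varepsilon>0$, the set
\[
E_\varepsilon=\{t\in[T,T+1]:f(x(t))\ge m-\varepsilon\}
\]
has measure at most $C\sqrt\varepsilon$. If $E_{\varepsilon_0}\ne\emptyset$, then $\int_0^{T+1}\bar y\,dt\ge c$.\\
(c) For some $k\in I_0$ there is a path $x^*$ started at $\mu_ke_k$ with
\[
\ip{p(0)}{x^*(t)}\ge m-C(t-\tau_*)^2,\qquad\tau_*\le t\le\tau_*+1 .
\]
If $\tau_*=0$, this path is constant and $m=\mu_k$. In all cases $m(f)=m$.
\end{prop}

\begin{proof}
(a) Put $\Lambda(t)=\int_0^t\sum_i\min\{g_i(t-s),m\}\,y_i(s)\,ds\ge0$. We prove the stronger statement that, for large $T$ and small $\varepsilon_0$,
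\begin{equation}\label{eq:deficit}
t\ge T\ \text{ and }\ f(x(t))\ge m-\varepsilon_0\quad\Longrightarrow\quad f(x(t))+\Lambda(t)\le m .
\end{equation}
By Lemma~\ref{lem:adj}, $p_k\le m/\mu_k$ for patient $k$, and $p_j(t)\to m/\mu_j$ for the other classes. So for all large $t$,
\begin{equation}\label{eq:init}
\ip{p(t)}{x(0)^+}+e^{-\mu_{\min}t}D(x(0))\le mH(x(0))=m .
\end{equation}
For $f=f_+$, \eqref{eq:deficit} follows by integrating \eqref{eq:B} over $[0,t]$.

Let $f=f_-$. The difficulty is the term $hS(x)^-$ in \eqref{eq:A}, which is positive when servers are idle. The quantities $x_i^-$, $i\notin J$, and $x_j^+$, $j\in J$, decay at rate at least $\mu_{\min}$. Hence
\begin{equation}\label{eq:wrong}
f(x(t))\le\ip{p(0)}{x(t)}+e^{-\mu_{\min}t}D(x(0)).
\end{equation}
Let $\eta(\tau)=\int_0^\tau h$, and define $\tau_1$ by $\eta(\tau_1)=1$. By \eqref{eq:pint}, $\eta-1\le p_i\le\eta$ on $[0,\tau_1]$. Therefore $p(\tau_1)\ge0$, and
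\begin{equation}\label{eq:eta}
\ip{p(\tau)}{x}\le f(x)+\eta(\tau)S(x),\qquad\tau\le\tau_1,\ x\in\R^d .
\end{equation}
For large $t$ there are two cases.

\emph{Case 1: $S(x)>0$ on $[t-\tau_1,t]$.} Apply \eqref{eq:A} on this interval, use $p(\tau_1)\ge0$ to replace $x(t-\tau_1)$ by its positive part, and apply \eqref{eq:B} on $[0,t-\tau_1]$. With \eqref{eq:wrong} and \eqref{eq:init} this gives $f(x(t))+\Lambda(t)\le m$.

\emph{Case 2: there is a last $s\in[t-\tau_1,t]$ with $S(x(s))\le0$.} By \eqref{eq:A} and \eqref{eq:eta}, $\ip{p(0)}{x(t)}\le f(x(s))$. We have $f(x)'\le-\mu_{\min}f(x)+CS(x)^+$, and $S(x(s'))^+\le C(s-s')$ for $s'\le s$. Hence
\[
f(x(s))\le\varrho f(x(s-b))+Cb^2,\qquad \varrho=e^{-\mu_{\min}b}.
\]
Fix $b>0$ so small that $Cb^2\le(1-\varrho)m/2$. Then, uniformly over normalized paths as $t\to\infty$,
\begin{equation}\label{eq:case2}
f(x(t))\le\varrho f(x(s-b))+(1-\varrho)m/2+o(1).
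\end{equation}

Let $F=\limsup_{t\to\infty}\sup f(x(t))$, with the supremum over normalized paths. It is finite, and the two cases give $F\le\max\{m,\varrho F+(1-\varrho)m/2\}$. Thus $F\le m$. Returning to \eqref{eq:case2}, we see that Case~2 forces $f(x(t))\le m-(1-\varrho)m/2+o(1)$. This proves \eqref{eq:deficit}.

(b) We have $m_0(f)<m$. Indeed $m_0(f_-)=0$, and $m_0(f_+)=\max_{k\in I_0}\mu_kp_k(0)<m$ by Lemma~\ref{lem:adj}. By \eqref{eq:m0} and \eqref{eq:D},
\[
f(x(t))\le m_0(f)+Ce^{-\mu_{\min}t}+C\int_0^t\bar y\,ds .
\]
This gives the second claim, after increasing $T$ and decreasing $\varepsilon_0$.

For the first claim we may assume $\varepsilon\le\varepsilon_0$. Take $t_1<t_2$ in $E_\varepsilon$ and put $s_1=t_1-\tau_*$. By \eqref{eq:deficit}, $\Lambda(t_1),\Lambda(t_2)\le\varepsilon$. By \eqref{eq:gap}, $\int_0^{s_1}\min\{s_1-s,1\}\,\bar y(s)\,ds\le C\varepsilon$. As $\bar y$ is bounded, this implies $\int_0^{s_1}\bar y\,ds\le C\sqrt\varepsilon$. Hence
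\[
D(x(s_1))\le C\sqrt{\varepsilon_0}+Ce^{-\mu_{\min}(T-\tau_*)},\qquad |x(s_1)|\ge cH(x(t_1))\ge c',
\]
with constants independent of $T$ and $\varepsilon_0$. Now $S(x)\ge|x|-2D(x)$, and the path is Lipschitz. So for large $T$ and small $\varepsilon_0$ we have $S(x)\ge c$ on $[s_1,s_1+b_0]$, for a fixed $b_0\in(0,\tau_*]$.

Let $b_1=\min\{t_2-t_1,b_0\}$, and let $s\in[s_1,s_1+b_1/2]$. By \eqref{eq:gap}, $g_k(t_1-s)\ge c(s-s_1)$ for $k\in I_0$, and $g_j(t_2-s)\ge c(s-s_1)$ for $j\notin I_0$. Whichever classes hold the queue, it follows that
\[
2\varepsilon\ge\Lambda(t_1)+\Lambda(t_2)\ge c\,b_1^2 .
\]
Since $t_2-t_1\le1$, we obtain $t_2-t_1\le C\sqrt\varepsilon$.

(c) Every point of $\mathcal C$ is a rest point for a suitable control. A path started in $\Delta$ can therefore be delayed by $T$, and (a) gives $m(f)\le m$. Let $k\in I_0$ be active at $\tau_*$. If $\tau_*=0$, take $x^*\equiv\mu_ke_k$.

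Otherwise start at $\mu_ke_k$. At time $t<\tau_*$ use the control $e_i$, where $i$ is the class that Lemma~\ref{lem:adj} designates as active at $\tau_*-t$. Keep the last value of the control after $\tau_*$. The function $\phi(t)=\ip{p(0)}{x^*(t)}$ is at most $f(x^*(t))\le m$. By \eqref{eq:A}, $\phi(\tau_*)\ge\mu_kp_k(\tau_*)=m$. The control is constant from some time before $\tau_*$ onward, so $\phi'$ is Lipschitz there, and it vanishes at the maximum $\tau_*$. This proves (c).
\end{proof}

\section{Key bounds}\label{sec:key}

Let $\gamma_r\in(0,\mu_{\min}\sqrt r)$ be the root of
\[
\sum_i\frac{\lambda_ir}{\mu_i-\gamma_r/\sqrt r}=N .
\]
Expanding the left side gives $\gamma-C/\sqrt r\le\gamma_r\le\gamma$. Let $\beta=\sum_i\nu_iq_i/\mu_i$, the scaled rate at which abandonment removes work. The first lemma refines the workload argument of \cite{GS}. Its second estimate is the source of the endpoint results.

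\begin{lem}\label{lem:work}
For every policy and all real $z$,
\[
\pr(\Phi(X)>z)\le Ce^{-\gamma_rz},\qquad\E\big[\beta\,e^{\gamma_r\Phi(X)}\big]\le C .
\]
\end{lem}

\begin{proof}
Let $V=\exp(\sum_i\alpha_iX_i)$, where $\alpha_i=-\sqrt r\log(1-\gamma_r/(\mu_i\sqrt r))$. We have $0\le\alpha_i-\gamma_r/\mu_i\le C/\sqrt r$ and $|X^-|\le\sqrt r$. Hence $V\ge ce^{\gamma_r\Phi(X)}$ always, and $V\le Ce^{\gamma_r\Phi(X)}$ when $S(X)\le a$. By \eqref{eq:nonidle} and the choice of $\gamma_r$, the generator $\mathcal A$ satisfies the exact identity
\[
\mathcal AV=\gamma_rV\,[(a-S(X))^+-\beta].
\]

For $v>0$, let $\phi$ be a concave function whose derivative is $1$ on $[0,v]$, $0$ on $[4v,\infty)$, and linear in between. Then $\phi(V)$ is constant outside a finite set of states, so $\E\mathcal A\phi(V)=0$. The Taylor remainder of $\phi$ is nonpositive for every jump. When $V\in[v,2v]$, it is at most $-cv/r$ for each arrival. Therefore
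\[
\gamma_r\E[\phi'(V)V\beta]+cv\,\pr(v\le V\le2v)\le\gamma_r\E[V(a-S(X))^+].
\]
Suppose the right side is bounded. Summing over dyadic multiples of $v$ then gives the first estimate, and letting $v\to\infty$ gives the second.

It remains to bound the right side. If all $\nu_i=0$, then $V(a-S(X))^+\le Ce^{C|X^-|}$ and (F2) applies. So the lemma holds in this case. By H\"older's inequality and (F2), $\E e^{\theta\Phi(X^+)}$ is then bounded for each $\theta<\gamma$. By (F3), this last bound holds for arbitrary abandonment rates. On $\{S(X)\le a\}$ we have $|X^-|\ge|X^+|-a$, so that
\[
\Phi(X)\le(1-\mu_{\min}/\mu_{\max})\,\Phi(X^+)+C .
\]
H\"older's inequality and (F1) now bound $\E[V(a-S(X))^+]$ in general.
\end{proof}

Consider the stationary chain on the time axis $\R$, with its natural filtration $\mathcal F_t$. Then
\begin{equation}\label{eq:sde}
dX_i=(-\mu_iX_i+\kappa_iq_i)\,dt+dM_i,\qquad d\Phi(X)=-(\min\{S(X),a\}+\beta)\,dt+d\Phi(M),
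\end{equation}
where $M_i$ is the compensated jump process of $X_i$. Write $q(t)=u(t)\hat Q(t)$ with a control $u$. Let $x$ be the fluid path with this control and $x(s)=X(s)$. By Gronwall's inequality,
\begin{equation}\label{eq:gron}
\sup_{[s,s+t]}|X-x|\le C_t\Big(1+\sup_{[s,s+t]}|M-M(s)|\Big).
\end{equation}

The jump rates are unbounded only through $\bar Z=\sum_{j\notin I_0}Z_j$. Equating the rates of up- and downcrossings gives $(n+1)\pr(\bar Z=n+1)\le Cr\,\pr(\bar Z=n)$. So $\bar Z$ is stochastically dominated by a Poisson variable of mean $Cr$. Adding the arrivals in a unit interval, we get, for a constant $C_0$,
\begin{equation}\label{eq:poisson}
\pr\Big(\sup_{[l,l+1]}\bar Z>w\Big)\le e^{C_0r-w}.
\end{equation}
Let $\tilde M$ be the integral with respect to $M$ of the indicator of $\{\bar Z(t-)\le(C_0+1)r\}$. For $l\in\Z$ put
\[
\xi_l=1+\sup_{[l,l+1]}|\tilde M-\tilde M(l)| .
\]
The jumps of $\tilde M$ have size $r^{-1/2}$ and total rate at most $Cr$. The maximal inequality for exponential supermartingales therefore gives
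\begin{equation}\label{eq:xi}
\E[e^{\theta\xi_l}\mid\mathcal F_l]\le C_\theta\qquad\text{for every }\theta>0 .
\end{equation}

Levels beyond order $\sqrt r$ are handled separately.

\begin{lem}\label{lem:far}
Let $f$ be Lipschitz and homogeneous, and $\theta m_0(f)<\gamma$. There is a constant $A$ such that $\E[e^{\theta f(X)};\,f(X)>A\sqrt r]\le C$.
\end{lem}

\begin{proof}
We have $D(X)\le\sqrt r+\bar Z/\sqrt r$. Choose $\theta'>\theta$ and $\varepsilon>0$ with $\theta'm_0(f)<(1-\varepsilon)\gamma$. If $A$ is large and $z\ge A\sqrt r$, then \eqref{eq:m0}, Lemma~\ref{lem:work} and \eqref{eq:poisson} give
\[
\pr(f(X)>z)\le\pr\big(m_0(f)\Phi(X)>(1-\varepsilon)z\big)+\pr\big(\bar Z>c\varepsilon z\sqrt r\big)\le Ce^{-\theta'z}.\qedhere
\]
\end{proof}

The next result transfers Lemma~\ref{lem:work} from $\Phi$ to $H$, with no loss in the exponent.

\begin{prop}\label{prop:key}
Fix an integer $T\ge1$ and $B\ge1$. Put
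\[
\zeta=\sum_{l=0}^T\xi_l,\qquad\Gamma=H(X(0))+B\zeta,\qquad U=\Big\{\int_0^{T+1}\beta(t)\,dt\ge1\Big\}.
\]
There is an event $\Omega_r$ with $\pr(\Omega_r^c)\le Ce^{-cr}$, on which $M$ and $\tilde M$ have the same increments in $[0,T+1]$, such that
\begin{align}
\pr(\Gamma>z,\ \Omega_r)&\le Ce^{-\gamma_rz},\label{eq:key1}\\
\E\big[\Gamma^{-1/2}e^{\gamma_r\Gamma};\ \Omega_r\cap U\big]&\le C.\label{eq:key2}
\end{align}
\end{prop}

\begin{proof}
Let $n_0=\lfloor r\rfloor$. By \eqref{eq:poisson}, outside an event of probability $Ce^{-cr}$ the increments of $M$ and $\tilde M$ agree in $[-n_0,T+1]$. When they do, \eqref{eq:H} and \eqref{eq:gron} give
\begin{equation}\label{eq:step}
H(X(l+1))\le H(X(l))-c_1D(X(l))+C_1\xi_l,\qquad-n_0\le l<0 .
\end{equation}
We may take $C_1\ge B+a+1/\mu_{\min}$. Put $\Phi_n=\Phi(X(-n))$ and $\zeta_n=C_1\sum_{l=-n}^T\xi_l$. By \eqref{eq:xi}, for some $C_2\ge1$,
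\begin{equation}\label{eq:zeta}
\E[e^{5\gamma\zeta_n}\mid\mathcal F_{-n}]\le C_2^{\,n+1}.
\end{equation}
Fix $L\ge2$ with $e^{\gamma L/4}\ge2C_2$, and take $r$ so large that $\gamma_r\ge\gamma/2$.

If $c_1D(X(-n))>L$ for all $0\le n\le n_0$, then \eqref{eq:step} gives $H(X(-n_0))+\zeta_{n_0}\ge Ln_0$. By (F1) and \eqref{eq:zeta} this has probability at most $Ce^{-cr}$. Let $\Omega_r$ be the complement of the two exceptional events. On $\Omega_r$, take the least $n\ge0$ with $c_1D(X(-n))\le L$ and sum \eqref{eq:step} from time $-n$. Since $H\le\Phi+CD$, we obtain
\begin{equation}\label{eq:back}
\Gamma\le C+\max_{0\le n\le n_0}\,(\Phi_n+\zeta_n-Ln).
\end{equation}
By \eqref{eq:zeta} and Lemma~\ref{lem:work},
\[
\pr(\Phi_n+\zeta_n>w)\le C_2^{\,n+1}\,\E e^{-2\gamma(w-\Phi_n)^+}\le CC_2^{\,n}e^{-\gamma_rw}.
\]
Taking $w=z+Ln-C$ and summing over $n$ proves \eqref{eq:key1}.

Now let $\phi(w)=e^{\gamma_rw}(1+w^+)^{-1/2}$. For $v\ge0$ we have $\phi(w+v)\le e^{\gamma_rv}\phi(w)$ and $\phi(w-v)\le Ce^{-\gamma_rv/2}\phi(w)$. Since $\Gamma\ge1$, \eqref{eq:back} yields
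\begin{equation}\label{eq:sum}
\Gamma^{-1/2}e^{\gamma_r\Gamma}\le C\sum_{n=0}^{n_0}e^{-\gamma_rLn/2}\,e^{\gamma_r\zeta_n}\phi(\Phi_n)\qquad\text{on }\Omega_r .
\end{equation}
By \eqref{eq:sde}, on $\Omega_r$ we have $\Phi(X(t))\ge\Phi_n-\zeta_n-\int_{-n}^t\beta\,ds$ for $-n\le t\le T+1$. Hence on $\Omega_r\cap U$,
\[
\int_{-n}^{T+1}\beta(t)\,e^{\gamma_r\Phi(X(t))}\,dt\ge e^{\gamma_r(\Phi_n-\zeta_n)}\int_0^1e^{-\gamma_rv}\,dv .
\]
The second estimate of Lemma~\ref{lem:work} thus gives
\[
\E\big[e^{\gamma_r(\Phi_n-\zeta_n)};\ \Omega_r\cap U\big]\le C(n+1).
\]
The first estimate, the summability of $j^{-3/2}$, and \eqref{eq:zeta} give
\[
\E\big[e^{\gamma_r\Phi_n+5\gamma_r\zeta_n}(1+\Phi_n^+)^{-3/2}\big]\le CC_2^{\,n}.
\]
The variable $e^{\gamma_r\zeta_n}\phi(\Phi_n)$ is the product of these two integrands raised to the powers $2/3$ and $1/3$. By H\"older's inequality, its expectation over $\Omega_r\cap U$ is at most $C(n+1)^{2/3}C_2^{\,n/3}$. Substituting in \eqref{eq:sum} proves \eqref{eq:key2}.
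\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}: upper bounds}\label{sec:upper}

Let $x$ be the fluid path started at $X(0)$ with the control $u$ of the stochastic system, and put $H_0=H(X(0))$. For Lipschitz $f$, \eqref{eq:gron} shows that on $\Omega_r$
\begin{equation}\label{eq:close}
|f(X(t))-f(x(t))|\le C_3\zeta,\qquad0\le t\le T+1,
\end{equation}
where $C_3$ does not depend on $B$.

\medskip\noindent\emph{Subcritical moments.}
Suppose $\theta m(f)<\gamma$, and choose $m'>m(f)$ with $\theta m'<\gamma$. By Lemma~\ref{lem:reach}(a) and \eqref{eq:close}, we can fix $T$ and then $B$ so that $f(X(T))\le m'\Gamma$ on $\Omega_r$. Then
\[
\E e^{\theta f(X)}\le\E[e^{\theta m'\Gamma};\,\Omega_r]+e^{\theta A\sqrt r}\,\pr(\Omega_r^c)+\E[e^{\theta f(X)};\,f(X)>A\sqrt r].
\]
This is bounded by Proposition~\ref{prop:key} and Lemma~\ref{lem:far}. We have proved finiteness in Theorem~\ref{thm:general}(i). Since $m(f_\pm)=m_\pm$, this includes finiteness for $\theta<\gamma/m_\pm$ in Theorem~\ref{thm:main}.

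\medskip\noindent\emph{Tails.}
From now on $f,m,T,\varepsilon_0$ are those of Proposition~\ref{prop:peak}. Take $B$ with $mB\ge C_3+1$. On $\Omega_r$ we then have $f(X(t))\le m\Gamma$ for $t\in[T,T+1]$. If $\tau_*=0$, \eqref{eq:key1} gives $\pr(f(X)>z)\le Ce^{-\gamma_rz/m}+Ce^{-cr}$.

Let $\tau_*>0$. We claim that on $\Omega_r$, for all $w>0$,
\begin{equation}\label{eq:time}
\mathrm{Leb}\{t\in[T,T+1]:f(X(t))\ge m\Gamma-w\}\le C\sqrt{w/\Gamma}.
\end{equation}
Indeed, any $t$ in this set has $f(x(t))\ge mH_0+\zeta-w$. If the set is nonempty, Proposition~\ref{prop:peak}(a) gives $\zeta\le w$, so $\Gamma\le H_0+Bw$. By part (b) and scaling, the measure is at most $\min\{1,C\sqrt{w/H_0}\}$. These two bounds imply \eqref{eq:time}.

Average over $t\in[T,T+1]$ and use stationarity. By \eqref{eq:time} and \eqref{eq:key1},
\[
\pr(f(X)>z)\le Cz^{-1/2}\,\E\big[\sqrt{(m\Gamma-z)^+};\ \Omega_r\big]+Ce^{-cr}\le Cz^{-1/2}e^{-\gamma_rz/m}+Ce^{-cr}.
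\]
For $1\le z\le\sqrt r$, the term $e^{-cr}$ is negligible and $\gamma_r$ may be replaced by $\gamma$. This proves the upper bounds in Theorem~\ref{thm:main}(iii).

\medskip\noindent\emph{The critical moment.}
Again let $\tau_*>0$. Integrating \eqref{eq:time} against $(\gamma_r/m)e^{-\gamma_rw/m}dw$ gives
\[
\int_T^{T+1}e^{\gamma_rf(X(t))/m}\,dt\le C\,\Gamma^{-1/2}e^{\gamma_r\Gamma}\qquad\text{on }\Omega_r .
\]
By \eqref{eq:key2}, the left side has bounded expectation over $\Omega_r\cap U$.

On $\Omega_r\setminus U$ we have $\int_0^{T+1}\bar y\,dt\le C\zeta$, because $\bar y\le C\beta+a+|X-x|$. By Proposition~\ref{prop:peak}(b), either $H_0\le C\zeta$, or $f(x(t))\le(m-\varepsilon_0)H_0$ on $[T,T+1]$. In both cases
\[
f(X(t))\le(m-\varepsilon_0)H_0+C_4\zeta,\qquad T\le t\le T+1,
\]
with $C_4$ independent of $B$. Choose $B$ so that also $(m-\varepsilon_0)B\ge C_4$. Then $f(X(t))\le(m-\varepsilon_0)\Gamma$ on $\Omega_r\setminus U$, and \eqref{eq:key1} applies. Altogether
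\[
\int_T^{T+1}\E\big[e^{\gamma_rf(X(t))/m};\ \Omega_r\big]\,dt\le C .
\]

Since $m_0(f)<m$, Lemma~\ref{lem:far} applies with $\theta=\gamma/m$ and controls the event $\{f(X)>A\sqrt r\}$. On its complement $e^{\gamma f(X)/m}\le Ce^{\gamma_rf(X)/m}$, and $\Omega_r^c$ contributes at most $Ce^{\gamma A\sqrt r/m-cr}$. Hence $\cE(\gamma/m,f)<\infty$.

Finally, $\hat Q\le f_+(X)$, which gives the upper bounds in Theorem~\ref{thm:main}(iv).

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}: lower bounds}\label{sec:lower}

\subsection{Auxiliary results}

We first show that the use of clocks and memory produces no new stationary laws. By a \emph{rule} we mean any non-anticipating choice of $\Psi(t)$ subject to \eqref{eq:nonidle}. Preemption is allowed.

\begin{lem}\label{lem:occ}
Fix $r$. Under any rule started from a fixed state, the time-averaged laws of $(Z,\Psi)$ are tight, and each limit point is the stationary law of a policy. A countable mixture of stationary laws of policies is again the stationary law of a policy.
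\end{lem}

\begin{proof}
The drift of $\Phi(Z)^2$ is at most $C_r-2(N-r)\Phi(Z)$, which gives tightness. Let $\omega$ be a limit point, and let $R(n,\psi)$ be the total arrival and departure rate when $(Z,\Psi)=(n,\psi)$. Apply Dynkin's formula to the indicator of $\{Z=n\}$. It shows that, for each $n\in\Z_+^d$, the flow into $n$ under $\omega$ equals $\sum_\psi\omega(n,\psi)R(n,\psi)$. These balance equations also hold for stationary laws of policies, and hence for their mixtures. They force every $n$ to have positive mass.

Given a probability law $\omega$ satisfying them, define a chain on its support as follows. Whenever $Z$ jumps to $n$, choose $\psi$ with probability proportional to $\omega(n,\psi)R(n,\psi)$, and keep it until the next jump. Every state communicates with the empty state, so this is a policy. The flow into $(n,\psi)$ is $\omega(n,\psi)R(n,\psi)$, so $\omega$ is its stationary law.
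\end{proof}

A deterministic control $u$ is implemented in the $r$-th system by rounding the numbers $u_i(t)(S(Z)-N)^+$ to integers $Q_i$ with the same sum. This is feasible while $|X|\le c\sqrt r$. Elsewhere we use a fixed priority order. If $X(0)$ converges, then the martingale central limit theorem and Gronwall's inequality show that $(X,M)$ converges weakly on finite intervals to $(\dX,\dM)$, where
\begin{equation}\label{eq:diff}
d\dX_i=\big(-\mu_i\dX_i+\kappa_iu_i(t)(S(\dX)-a)^+\big)dt+d\dM_i .
\end{equation}
The $\dM_i$ are independent Brownian motions started at $0$, with variances $2\lambda_i$. This is the usual diffusion limit \cite{AMR,HZ}.

A \emph{trial} is the following procedure for \eqref{eq:diff}, of bounded length $\ell\ge1$. A constant control is used up to an integer stopping time, possibly $0$. The trial then either ends, or continues for a fixed time with a fixed deterministic control. The decisions are made by checking whether $(\dX(n),\dM(n))$ lies in given sets, whose boundaries it hits with probability zero.

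By (F1), there is a closed ball $\mathcal B$ with $\pr(X\in\mathcal B)\ge1/2$ for all policies and all large $r$.

\begin{lem}\label{lem:trial}
Let $\phi\ge0$ be bounded and lower semicontinuous. Suppose that a trial satisfies $\E\ell\le A$ and $\E\int_0^\ell\phi(\dX(t))\,dt\ge b$ for every starting point in $\mathcal B$. Then
\[
\liminf_{r\to\infty}\ \sup_\pi\ \E\phi(X)\ge\frac b{2A}.
\]
\end{lem}

\begin{proof}
Run the same trial in the $r$-th system. There are finitely many possible decision times. So weak convergence and compactness of $\mathcal B$ show that its mean length is at most $A+o(1)$ and its mean reward is at least $b-o(1)$, uniformly over starting points in $\mathcal B$.

Consider the rule that starts a new trial whenever $X\in\mathcal B$ and none is in progress, and uses fixed priorities between trials. Take a limit point of its time averages. By Lemma~\ref{lem:occ} it is the law of a policy, so it gives $\mathcal B$ mass at least $1/2$. All time spent in $\mathcal B$ is covered by trials. Hence, along the chosen sequence of horizons, the mean number of trials per unit time is asymptotically at least $1/(2A+o(1))$. Each trial has conditional mean reward at least $b-o(1)$, and the claim follows.
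\end{proof}

\subsection{Construction of the policies}

Fix $k\in I_0$ and use the control $e_k$ in \eqref{eq:diff}, starting in $\mathcal B$. Then $G=(\dX_i)_{i\ne k}$ is an Ornstein-Uhlenbeck process. With $R_t=\Phi(\dM(t))-at$ we have
\begin{equation}\label{eq:ray}
\Phi(\dX(t))\ge R_t-C,\qquad|\dX(t)-\Phi(\dX(t))\mu_ke_k|\le C|G(t)| .
\end{equation}
The process $e^{\gamma R_t}$ is a martingale of mean one. Let $\tilde\pr$ be the measure with this density process. Under $\tilde\pr$, $R$ is a Brownian motion with drift $a$, and $(G,R)$ is Gaussian. The mean and covariance of $G(t)$, and its covariance with $R_t$, are bounded in $t$.

Let $w$ be large. There are at least $c\sqrt w$ integers $n$ with $|an-w|\le\sqrt w$. For each of them $\tilde\pr(w<R_n<w+1)\ge c/\sqrt w$. Given any such value of $R_n$, the vector $G(n)$ has bounded mean and covariance. Hence, for a large constant $C_5$, the expected number of integers $n\le2w/a$ with
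\begin{equation}\label{eq:success}
w<R_n<w+1,\qquad|G(n)|<C_5
\end{equation}
is at least $c$. After a first visit to $(w,w+1)$, the walk $R_n$ makes a bounded expected number of further visits. So \eqref{eq:success} occurs for some $n\le2w/a$ with $\tilde\pr$-probability at least $c_5>0$. Choose $C_6$ with $\tilde\pr(\inf_tR_t<-C_6)\le c_5/2$.

The first phase of our trial \emph{succeeds} at the first $n$ satisfying \eqref{eq:success}. The trial ends without success as soon as $R_n<-C_6$ or $n>2w/a$. Under $\pr$ the walk has drift $-a$, so the mean length of this phase is bounded independently of $w$. Undoing the change of measure, we see that it succeeds with probability at least $ce^{-\gamma w}$.

After a success at time $n$, use the control of a given fluid path $x^*$ started at $\mu_ke_k$, for a fixed time $T'$. With probability at least $c$, the process $\dM$ stays within distance $1$ of $\dM(n)$ during this time. On that event, \eqref{eq:ray} and Gronwall's inequality give $|\dX(n+t)-\Phi(\dX(n))x^*(t)|\le C$. Therefore, for any Lipschitz homogeneous $F$, with probability at least $ce^{-\gamma w}$,
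\begin{equation}\label{eq:gain}
F(\dX(n+t))\ge wF(x^*(t))-C\qquad\text{for all }t\le T'\text{ with }F(x^*(t))\ge0 .
\end{equation}

\medskip\noindent\emph{Completion of the proof of Theorem~\ref{thm:main}.}
Take $k$ and $x^*$ from Proposition~\ref{prop:peak}(c). Let $F=\ip{p(0)}{\cdot}$, $T'=\tau_*+1$ and $w=z/m+C_7$, with $C_7$ large. Then \eqref{eq:gain} gives $F(\dX)>z+a$ on a time interval of length $z^{-\alpha}$. By Lemma~\ref{lem:trial},
\[
\liminf_{r\to\infty}\ \sup_\pi\ \pr(F(X)>z+a)\ge c\,z^{-\alpha}e^{-\gamma z/m}.
\]
We have $f\ge F$, and for $p(0)=\one$ also $\hat Q\ge F(X)-a$. This proves the lower tail bounds in (iii) and (iv). Letting $z\to\infty$ shows that the moments are unbounded for $\theta>\gamma/m$.

It remains to treat $\tau_+=0$ and $\theta=\gamma/m_+$, where $m_+=\mu_k$. Use the trial that applies $e_k$ until the first integer $n$ with $R_n<-C_6$, or until a fixed integer time $n_1$. Its mean length is bounded independently of $n_1$. By \eqref{eq:ray}, $\theta(S(\dX(t))-a)^+\ge\gamma R_t-C|G(t)|-C$. There are $C_8$ independent of $n_1$, and $w$ depending on $n_1$, such that
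\[
\tilde\pr(t<\ell,\ |G(t)|\le C_8,\ R_t\le w)\ge1/4,\qquad t<n_1 .
\]
Take $\phi(x)=\min\{e^{\theta(S(x)-a)^+},e^{\gamma w}\}$. On this event $\phi(\dX(t))\ge ce^{\gamma R_t}$, so the mean reward under $\pr$ is at least $cn_1$. As $n_1$ is arbitrary, Lemma~\ref{lem:trial} shows that $\sup_\pi\E e^{\theta\hat Q}\to\infty$. The same then holds for $f_+(X)\ge\hat Q$. \qed

\medskip\noindent\emph{Completion of the proof of Theorem~\ref{thm:general}.}
Suppose $\theta m(f)>\gamma$, and pick $m'\in(\gamma/\theta,m(f))$. By Lemma~\ref{lem:reach}(b), some path $x^*$ from $\mu_ke_k$ has $f(x^*)>m'$ on an interval. By \eqref{eq:gain} and Lemma~\ref{lem:trial}, $\cE(\theta,f)\ge ce^{(\theta m'-\gamma)w}$ for all large $w$. This proves (i).

For (ii), if $I_0$ or $J$ is empty, then $K\subset\R_+^d$ and $m(f)=0$. Otherwise take $p(0)=-\one$, so that $h(0)>0$ and Lemma~\ref{lem:adj} applies. Suppose $\tau_*<\infty$. Start at $\mu_ke_k$, with $k\in I_0$ active at $\tau_*$, and use at time $t$ a class active at $\tau_*-t$. By \eqref{eq:A}, $-S(x(\tau_*))\ge h(\tau_*)>0$.

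If $\tau_*=\infty$, then $p_k(\tau)<0$ for all $k\in I_0$ and all $\tau$. Suppose $t$ is the first zero of $S(x)$ on a path started in $\Delta\setminus\{0\}$. Then \eqref{eq:A} gives $0=-S(x(t))\le\ip{p(t)}{x(0)}<0$, which is impossible. So $S\ge0$ on $K$. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

Here $h$ decays exponentially, and by \eqref{eq:pint} so does $p$. Thus $\sigma<\infty$. Either $h\ge0$ everywhere, or $h<0$ everywhere. The second case occurs exactly when all $\kappa_i<0$.

\medskip\noindent\emph{Statement (i).}
Fix $T$. For the stationary process write $X=G+Y$ on $[0,T]$, where
\[
G_i(t)=\int_0^te^{-\mu_i(t-s)}\,dM_i(s),\qquad Y_i'=-\mu_iY_i+\kappa_iq_i,\qquad Y(0)=X(0).
\]
Recall that $|q|=(S(G)+S(Y)-a)^+$. The computations behind \eqref{eq:B} and \eqref{eq:A} give
\begin{align*}
\frac d{dt}\ip{p(T-t)}{Y^+}&\le h\,(|q|-|Y^+|)\le h\,S(G)^+&&\text{if }h\ge0,\\
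\frac d{dt}\ip{p(T-t)}{Y}&\le h\,(|q|-S(Y))\le h\,(S(G)-a)&&\text{if }h<0 .
\end{align*}
Let $\chi(v)=v^+$ in the first case and $\chi(v)=v-a$ in the second. Then
\begin{equation}\label{eq:Xi}
S(X(T))\le\Xi_T(M)+|p(T)|\,|X(0)|,\qquad
\Xi_T(M)=S(G(T))+\int_0^Th(T-t)\,\chi(S(G(t)))\,dt .
\end{equation}
The functional $\Xi_T$ is continuous in the uniform norm. The $M_i$ are orthogonal, and their predictable variations have rates $2\lambda_i+O(|X|/\sqrt r)$. By (F1) and the martingale central limit theorem, $M-M(0)$ converges weakly to $\dM$ under any sequence of policies.

We have $\E\,\Xi_T(\dM)\le C$ uniformly in $T$, since $h$ is integrable. Shift each $\dM_i$ by $\sqrt{2\lambda_i}\int_0^\cdot v_i\,ds$. By \eqref{eq:pint} and Fubini's theorem, $\Xi_T$ changes by at most
\[
\sum_i\sqrt{2\lambda_i}\int_0^T|p_i(T-s)|\,|v_i(s)|\,ds\le\sigma\Big(\sum_i\int_0^Tv_i^2\,ds\Big)^{1/2}.
\]
Here we used that $h\ge0$ and $\chi$ is $1$-Lipschitz in the first case, and that $\Xi_T$ is affine in the second. The Gaussian concentration inequality gives $\pr(\Xi_T(\dM)\ge C+z)\le e^{-z^2/(2\sigma^2)}$. Let $r\to\infty$ and then $T\to\infty$ in \eqref{eq:Xi}. The term $|p(T)||X(0)|$ vanishes in probability by (F1), and (i) follows.

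\medskip\noindent\emph{Statement (ii).}
Fix $T\ge1$ and put $\sigma_T^2=2\sum_i\lambda_i\int_0^Tp_i^2\,d\tau$. At time $t$ use the control $e_i$, where $i$ is the first class active at $T-t$. Consider the forced path
\[
x_i'=-\mu_ix_i+\kappa_iy_i+2\lambda_ip_i(T-t),\qquad y=uS(x)^+,\qquad x(0)=0 .
\]
As in \eqref{eq:A},
\[
S(x(T))=\sigma_T^2+\int_0^Th(T-t)\,S(x(t))^-\,dt .
\]
We claim that $S(x(T))\ge\sigma_T^2$. This is clear if $h\ge0$. If $h<0$, then $\kappa_ip_i\le h<0$ gives $p_i>0$, and hence $p_i'<0$. So the forcing is positive and increasing in $t$. Write $x=v-w$, where $v(0)=w(0)=0$ and
\[
v_i'=-\mu_iv_i+2\lambda_ip_i(T-t),\qquad w_i'=-\mu_iw_i+|\kappa_i|y_i .
\]
Then $v_i'\ge0$ and $w_i\ge0$. Wherever $S(x)<0$ we have $S(x)'=\sum_i(v_i'+\mu_iw_i)\ge0$. So $S(x)$ never becomes negative, and the claim holds.

Let $b=(1+\varepsilon)/\sigma_T^2$ with $\varepsilon>0$. Run this control as a trial of length $T$. Suppose each $\dM_i/z$ stays in a small fixed uniform neighborhood of $2b\lambda_i\int_0^\cdot p_i(T-s)\,ds$. By Gronwall's inequality, $\dX/z$ is then close to $bx$ for large $z$, uniformly over starting points in $\mathcal B$. So $S(\dX)>z+a$ on an interval of fixed length. By the lower bound in Schilder's theorem, this event has probability at least $\exp(-z^2(b^2\sigma_T^2/2+o(1)))$. Apply Lemma~\ref{lem:trial}, and let $\varepsilon\to0$ and $T\to\infty$. We obtain
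\[
\liminf_{z\to\infty}\ z^{-2}\log\ \liminf_{r\to\infty}\ \sup_\pi\ \pr(\hat Q>z)\ge-\frac1{2\sigma^2}.
\]

For each $r$ and each integer $n\ge1$, choose a policy attaining at least half of $\sup_\pi\pr(\hat Q>n)$. Mix their stationary laws with weights $2^{-n}$. By Lemma~\ref{lem:occ} this gives one policy for each $r$. Every weak limit of the resulting sequence satisfies $\pr(\hat Q_\infty\ge n)\ge\exp(-n^2/(2\sigma^2)-o(n^2))$. Together with (i), this proves (ii). \qed

\end{document}
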